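\documentclass{article}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Nu}{\mathit{Nu}}
\newcommand{\Ra}{\mathit{Ra}}
\newcommand{\Pra}{\mathit{Pr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\title{A short proof of heat transport bounds for Rayleigh--B\'enard
convection between Navier-slip boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the upper bounds of Bleitner and Nobili on the Nusselt
number for two-dimensional convection between Navier-slip plates. We test the
momentum equation with the Stokes operator and divide the resulting balance by
the $H^1$-size of the velocity before averaging in time. No uniform-in-time bound
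on the velocity or vorticity, no $L^p$ elliptic theory and no estimate of the
physical pressure is needed, and all slip lengths are treated at once. The
argument gives the stronger bound
$\Nu\lesssim \Ra^{5/12}+L_s^{-2/13}\Ra^{5/13}+(L_s\Pra)^{-2/11}\Ra^{5/11}$,
which excludes the scaling $\Nu\sim\Ra^{1/2}$ at every fixed positive slip length
and Prandtl number.
\end{abstract}

\section{Introduction}

We study a fluid heated from below in the cell $\Omega=[0,\Gamma]\times[0,1]$.
Its velocity $u=(u_1,u_2)$, pressure $p$ and temperature $T$ are periodic in
$x_1$ and solve the Boussinesq system
\begin{align}
 \Pra^{-1}(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla p&=\Ra\,Te_2,
 \qquad \nabla\cdot u=0,\label{eq:u}\\
 \partial_tT+u\cdot\nabla T-\Delta T&=0,\label{eq:T}
\end{align}
with initial data $u_0,T_0$. Here $\Ra$ and $\Pra$ are the Rayleigh and Prandtl
numbers. On the two plates we impose
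\begin{equation}\label{eq:bc}
\begin{aligned}
 T&=0,&\quad u_2&=0,&\quad \partial_2u_1&=-L_s^{-1}u_1&&\quad\text{at }x_2=1,\\
 T&=1,&\quad u_2&=0,&\quad \partial_2u_1&=L_s^{-1}u_1&&\quad\text{at }x_2=0.
\end{aligned}
\end{equation}
The slip length $L_s$ lies in $(0,\infty]$, and $L_s=\infty$ is the free-slip
condition. The mean upward heat flux is the Nusselt number
\begin{equation}\label{eq:Nu}
 \Nu=\avg{\frac1\Gamma\int_\Omega(u_2T-\partial_2T)\,dx},
 \qquad\text{where}\quad
 \avg f=\limsup_{t\to\infty}\frac1t\int_0^tf(s)\,ds .
\end{equation}

A central question is whether $\Nu$ can grow like $\Ra^{1/2}$, the ``ultimate''
scaling allowed by the bound of Doering and Constantin \cite{DC} for no-slip
plates. For free-slip plates Whitehead and Doering \cite{WD} showed that it
cannot, by proving $\Nu\lesssim\Ra^{5/12}$. Ding, Jin, Li and Wen \cite{DJLW}
have recently lowered this exponent to $2/5$. Both proofs use that the vorticity
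vanishes on the plates, which fails when $L_s<\infty$. Drivas, Nguyen and Nobili
\cite{DNN} treated finite $L_s\gtrsim1$ at large Prandtl number. Bleitner and
Nobili \cite{BN} then obtained the bounds \eqref{eq:BN} below for all $L_s$ and
$\Pra$; variants and extensions to curved walls are in Bleitner's thesis
\cite{B}. At infinite Prandtl number, where there is no inertia, sharper bounds
for small $L_s$ are due to Seis \cite{S}.

Our aim is a simpler proof of the main theorem of \cite{BN}. We obtain it as the
second part of the following statement.

\begin{theorem}\label{thm}
Let $u_0\in W^{1,4}$, $0\le T_0\le1$ and $\Ra\ge1$. For all $\Pra>0$ and
$0<L_s\le\infty$,
\begin{equation}\label{eq:main}
 \Nu\le4\max\Big\{\Ra^{\frac5{12}},\ L_s^{-\frac2{13}}\Ra^{\frac5{13}},\
 (1+\Gamma)^{\frac1{11}}(L_s\Pra)^{-\frac2{11}}\Ra^{\frac5{11}}\Big\}.
\end{equation}
Moreover, with constants depending only on $\Gamma$,
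\begin{equation}\label{eq:BN}
 \Nu\lesssim
 \begin{cases}
 \Ra^{\frac5{12}}&\text{if }L_s=\infty,\\[2pt]
 \Ra^{\frac5{12}}+L_s^{-\frac16}\Pra^{-\frac16}\Ra^{\frac12}
   &\text{if }1\le L_s<\infty,\\[2pt]
 L_s^{-\frac13}\Ra^{\frac13}+L_s^{-\frac23}\Pra^{-\frac16}\Ra^{\frac12}
 +L_s^{-\frac2{13}}\Ra^{\frac5{13}}+\Ra^{\frac5{12}}&\text{if }0<L_s<1.
 \end{cases}
\end{equation}
\end{theorem}

Since $\Nu\ge1$, some lower bound on $\Ra$ is necessary. The proof in \cite{BN}
assumes $\Ra\gtrsim\|u_0\|_{W^{1,4}}$; here the threshold does not depend on the
data, and below it $\Nu\le1+\Ra$ by Lemma~\ref{lem:energy}. The largest term in
\eqref{eq:main} is listed in Table~\ref{tab}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
Slip length&Prandtl number&Bound on $\Nu$\\\hline
$L_s\ge\Ra^{-5/24}$&$\Pra\ge L_s^{-1}\Ra^{5/24}$&$\Ra^{5/12}$\\
&$\Pra\le L_s^{-1}\Ra^{5/24}$&$(L_s\Pra)^{-2/11}\Ra^{5/11}$\\\hline
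$L_s\le\Ra^{-5/24}$&$\Pra\ge L_s^{-2/13}\Ra^{5/13}$&$L_s^{-2/13}\Ra^{5/13}$\\
&$\Pra\le L_s^{-2/13}\Ra^{5/13}$&$(L_s\Pra)^{-2/11}\Ra^{5/11}$
\end{tabular}
\caption{The regimes of \eqref{eq:main}, up to constants depending on $\Gamma$.}
\label{tab}
\end{table}

The difficulty at finite $L_s$ is that inertia contributes a cubic term to the
enstrophy balance, while the energy balance controls only quadratic averages. In
\cite{DNN,BN} this term enters through the pressure on the plates, and one of its
factors is bounded uniformly in time. That route requires an $H^1$ estimate for
the pressure, the Calder\'on--Zygmund inequality, and uniform-in-time bounds for
the energy and for the $L^4$ norm of the vorticity, the last resting on a
parabolic comparison argument.

Two observations replace all of these. First, if we test \eqref{eq:u} with the
Stokes operator $w=-\Delta u+\nabla q$, then $p$ drops out and only the harmonic
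function $q$, which is linear in $u$, remains. With $N\approx1+\|\nabla u\|$ we
find
\begin{equation}\label{eq:idea}
 \Pra^{-1}NN'+\|w\|^2\le
 \Ra\,\big(\|\nabla T\|+3L_s^{-1}\big)N+C(L_s\Pra)^{-1}N^3 .
\end{equation}
Second, \eqref{eq:idea} can be divided by $N$. The first term is still a time
derivative, and the last becomes quadratic. We then control only
$\avg{\|w\|^2/N}$ rather than $\avg{\|w\|^2}$, but by H\"older's inequality this
is enough to bound the heat flux.

The individual tools are known. The localization of $\Nu$ and its combination
with the maximum principle follow Otto and Seis \cite{OS}; see also
\cite{CNO,DJLW}. The one-dimensional interpolation in Lemma~\ref{lem:interp} is
that of \cite{DNN,BN}, and the multiplier $2x_2-1$ in Lemma~\ref{lem:stokes}
comes from the trace estimate of \cite{BN}. Testing with the Stokes operator is
classical, and $q$ is the Stokes pressure of Liu, Liu and Pego \cite{LLP}.
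Lemma~\ref{lem:inertia} rests on an elementary case of Wente's Jacobian estimate
\cite{W}, and Hardy's inequality was applied to the inertial term in \cite{CNO}.
Dividing an enstrophy inequality by a power of the enstrophy is a device of
Foias, Guillop\'e and Temam \cite{FGT}. What we add is their combination. No
estimate from these papers is assumed below.

\section*{Organization and notations}

Section~\ref{sec:apriori} contains the a-priori bounds, Section~\ref{sec:proof}
the proof of the theorem, and Section~\ref{sec:concl} some comments. We write
$\alpha=L_s^{-1}\in[0,\infty)$, $\nabla^\perp=(-\partial_2,\partial_1)$,
$\curl v=\partial_1v_2-\partial_2v_1$, $\omega=\curl u$, and
\[
 (f,g)=\frac1\Gamma\int_\Omega f\cdot g\,dx,\qquad
 (f,g)_\partial=\frac1\Gamma\int_0^\Gamma
 \big(fg|_{x_2=0}+fg|_{x_2=1}\big)\,dx_1,
\]
with norms $\|\cdot\|$ and $\|\cdot\|_\partial$. All functions are periodic in
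$x_1$. A vector field is \emph{solenoidal} if it is divergence free and its
second component vanishes on the plates. Such fields are orthogonal to gradients.

As in \cite{DNN,BN}, we estimate the global solution of
\eqref{eq:u}--\eqref{eq:bc}, which is smooth for $t>0$ (for well-posedness see
the references in \cite[\S1.4]{B}). Shifting the origin of time does not change
$\Nu$, so we take the solution smooth up to $t=0$.

The average $\avg\cdot$ is monotone and subadditive, and satisfies H\"older's
inequality on nonnegative functions. It is unchanged by adding the derivative of
a bounded function. Finally, integration in time shows that
\begin{equation}\label{eq:avg}
 F\ge0\quad\text{and}\quad F'+f\le g\qquad\Longrightarrow\qquad\avg f\le\avg g .
\end{equation}
No upper bound on $F$ is needed here.

\section{Identities and a-priori bounds}\label{sec:apriori}

The maximum principle gives $0\le T\le1$ for all times. We begin with the usual
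descriptions of the heat flux.

\begin{lemma}[Representation and localization of the Nusselt number]
\label{lem:nu}
For $0<\delta\le1$,
\begin{equation}\label{eq:loc}
 \avg{\|\nabla T\|^2}=\Nu\le\frac1\delta
 +\frac1\delta\avg{\frac1\Gamma\int_{\{x_2<\delta\}}|u_2|\,dx}.
\end{equation}
\end{lemma}

\begin{proof}
Let $J=-\frac1\Gamma\int_0^\Gamma\partial_2T|_{x_2=0}\,dx_1$. If $\eta$ is
Lipschitz, equal to $1$ at $x_2=0$ and to $0$ at $x_2=1$, then \eqref{eq:T} gives
\[
 (\partial_tT,\eta)=J+(uT-\nabla T,\nabla\eta).
\]
For $\eta=T$ and for $\eta=\max\{1-x_2/\delta,0\}$ the left side is the
derivative of a bounded function. Since $(uT,\nabla T)=0$, we get
\[
 \avg{\|\nabla T\|^2}=\avg J
 =\frac1\delta\avg{\frac1\Gamma\int_{\{x_2<\delta\}}(u_2T-\partial_2T)\,dx}.
\]
Taking $\delta=1$ shows that this number is $\Nu$. The inequality follows from
$u_2T\le|u_2|$ and $-\int_0^\delta\partial_2T\,dx_2=1-T(x_1,\delta)\le1$.
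\end{proof}

For the velocity we use two integrations by parts. We have
$\Delta u=\nabla^\perp\omega$, with $\omega=\alpha u_1$ on the upper plate and
$\omega=-\alpha u_1$ on the lower one. Hence
\begin{alignat}{2}
 (-\Delta u,v)&=(\omega,\curl v)+\alpha(u_1,v_1)_\partial
 &\quad&\text{for every smooth }v,\label{eq:G1}\\
 (-\Delta v,v)&=\|\nabla v\|^2+\alpha\|v_1\|_\partial^2
 &&\text{for $v=u$ and $v=\partial_1u$},\label{eq:G2}
\end{alignat}
where \eqref{eq:G2} holds because both fields satisfy the velocity conditions in
\eqref{eq:bc}. Comparing the two for $v=u$ gives $\|\omega\|=\|\nabla u\|$. We set
\[
 N=\big(1+\|\nabla u\|^2+\alpha\|u_1\|_\partial^2\big)^{1/2}
  =\big(1+\|\omega\|^2+\alpha\|u_1\|_\partial^2\big)^{1/2}.
\]

\begin{lemma}[Energy]\label{lem:energy}
We have $1\le\Nu\le1+\Ra$. If $\Ra\ge1$, then $\avg{N^2}\le\Ra\,\Nu$.
\end{lemma}

\begin{proof}
By \eqref{eq:Nu} and \eqref{eq:bc}, $\Nu-1=\avg{(u_2,T)}$. Testing \eqref{eq:u}
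with $u$ gives
\[
 \frac1{2\Pra}\frac d{dt}\|u\|^2+(N^2-1)=\Ra\,(u_2,T).
\]
So $0\le\avg{N^2}-1\le\Ra(\Nu-1)$ by \eqref{eq:avg}, which proves $\Nu\ge1$ and
the last claim. Since $(u_2,T)\le\|u_2\|\le\|\partial_2u_2\|\le(N^2-1)^{1/2}$,
the right side of the balance is at most $\frac12\Ra^2+\frac12(N^2-1)$. Thus
$\avg{N^2-1}\le\Ra^2$ and $\Nu-1\le\avg{N^2-1}^{1/2}\le\Ra$.
\end{proof}

We now introduce the test field. At each time let $q$ solve the Neumann problem
$\Delta q=0$ in $\Omega$, $\partial_2q=\Delta u_2$ on the plates, which is
solvable because $\nabla\cdot\Delta u=0$. Then
\[
 w=-\Delta u+\nabla q
\]
is solenoidal. It controls the one second derivative that we need.

\begin{lemma}[Stokes operator]\label{lem:stokes}
We have $\|\partial_2^2u_2\|\le\|w\|$ and $\|\nabla q\|\le3\alpha\|\nabla u\|$.
\end{lemma}

\begin{proof}
Since $\partial_1^2u$ is solenoidal, \eqref{eq:G2} gives
\[
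 \|\nabla\partial_1u\|^2\le(-\Delta\partial_1u,\partial_1u)
 =(w,-\partial_1^2u)\le\|w\|\,\|\nabla\partial_1u\|.
\]
The first bound follows from $\partial_2^2u_2=-\partial_2\partial_1u_1$.

Next, $(w,\nabla q)=0$ and \eqref{eq:G1} give
$\|\nabla q\|^2=(\Delta u,\nabla q)=-\alpha(u_1,\partial_1q)_\partial$. We write
the boundary term as a bulk integral and integrate by parts once in $x_1$:
\[
 (u_1,\partial_1q)_\partial
 =\frac1\Gamma\int_\Omega\partial_2\big[(2x_2-1)u_1\partial_1q\big]\,dx
 =2(u_1,\partial_1q)-\big((2x_2-1)\nabla^\perp u_1,\nabla q\big).
\]
As $(u,\nabla q)=0$, we have $(u_1,\partial_1q)=-(u_2,\partial_2q)$. Therefore
$\|\nabla q\|\le\alpha(2\|u_2\|+\|\nabla u_1\|)\le3\alpha\|\nabla u\|$.
\end{proof}

Inertia acts on $w$ only through the harmonic part $\nabla q$, and is therefore
small with $\alpha$.

\begin{lemma}[Inertial term]\label{lem:inertia}
With $K=4\sqrt{1+\Gamma}$, we have
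$|(u\cdot\nabla u,w)|\le K\alpha\|\nabla u\|^3$.
\end{lemma}

\begin{proof}
By \eqref{eq:G1}, incompressibility and periodicity,
\[
 (-\Delta u,u\cdot\nabla u)
 =(\omega,u\cdot\nabla\omega)+\alpha(u_1,u_1\partial_1u_1)_\partial=0 .
\]
Incompressibility also gives
$u\cdot\nabla u=\nabla^\perp(u_1u_2)-2u_2\nabla^\perp u_1$, and
$\nabla^\perp(u_1u_2)$ is solenoidal because $u_1u_2=0$ on the plates. With
$d=\min\{x_2,1-x_2\}$ it follows that
\[
 |(u\cdot\nabla u,w)|=2\,|(u_2\nabla^\perp u_1,\nabla q)|
 \le2\,\|u_2/d\|\,\|\nabla u_1\|\,\sup_\Omega d|\nabla q| .
\]
Hardy's inequality gives $\|u_2/d\|\le2\|\partial_2u_2\|$. The disc $B$ of radius
$d\le\frac12$ about $x$ lies in the strip and covers each point of the periodic
cell at most $1+1/\Gamma$ times. As $\nabla q$ is harmonic, the mean value
property gives
\[
 \pi d^2|\nabla q(x)|^2\le\int_B|\nabla q|^2\le(1+\Gamma)\|\nabla q\|^2 .
\]
We conclude using $2\|\partial_2u_2\|\,\|\nabla u_1\|\le\|\nabla u\|^2$,
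Lemma~\ref{lem:stokes} and $6/\sqrt\pi<4$.
\end{proof}

We can now derive \eqref{eq:idea} and average it.

\begin{lemma}[Enstrophy]\label{lem:enstrophy}
If $\Ra\ge1$, then
\[
 \avg{\frac{\|w\|^2}N}\le
 \Ra\,\big(\Nu^{1/2}+3\alpha+K\alpha\Pra^{-1}\Nu\big).
\]
\end{lemma}

\begin{proof}
Test \eqref{eq:u} with $w$. Since $w$ and $\partial_tu$ are solenoidal, we have
$(-\Delta u+\nabla p,w)=\|w\|^2$ and, by \eqref{eq:G1} and
Lemma~\ref{lem:stokes},
\begin{align*}
 (\partial_tu,w)&=(\omega,\partial_t\omega)+\alpha(u_1,\partial_tu_1)_\partial=NN',\\
 (Te_2,w)&=(\omega,\partial_1T)+(T,\partial_2q)\le\big(\|\nabla T\|+3\alpha\big)N .
\end{align*}
Using Lemma~\ref{lem:inertia} for the remaining term and dividing by $N\ge1$, we
obtain
\[
 \Pra^{-1}N'+\frac{\|w\|^2}N\le
 \Ra\,\big(\|\nabla T\|+3\alpha\big)+K\alpha\Pra^{-1}N^2 .
\]
Apply \eqref{eq:avg}, and use $\avg{\|\nabla T\|}\le\Nu^{1/2}$ and
$\avg{N^2}\le\Ra\,\Nu$ from Lemmas~\ref{lem:nu} and~\ref{lem:energy}.
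\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

It remains to bound the heat flux by the two averages that we control.

\begin{lemma}[Interpolation]\label{lem:interp}
If $\Nu\ge2$, then $\Nu^8\le64\avg N^3\avg{\|w\|^2/N}$.
\end{lemma}

\begin{proof}
Fix $x_1$ and $t$. Since $u_2$ vanishes on both plates,
$f=\partial_2u_2(x_1,\cdot)$ has a zero in $(0,1)$. Hence
$\max f^2\le2\|f\|_{L^2(0,1)}\|f'\|_{L^2(0,1)}$, while $|u_2|\le x_2\max|f|$.
Integrating, and using H\"older's inequality in $x_1$ and Lemma~\ref{lem:stokes},
\[
 \frac1\Gamma\int_{\{x_2<\delta\}}|u_2|\,dx
 \le\frac{\delta^2}{\sqrt2}\,\|\partial_2u_2\|^{1/2}\|\partial_2^2u_2\|^{1/2}
 \le\frac{\delta^2}{\sqrt2}\,N^{3/4}\Big(\frac{\|w\|^2}N\Big)^{1/4}.
\]
By \eqref{eq:loc} and H\"older's inequality in time,
\[
 \Nu\le\frac1\delta+\frac\delta{\sqrt2}\avg N^{3/4}\avg{\|w\|^2/N}^{1/4}.
\]
Choose $\delta=2/\Nu$, rearrange, and take fourth powers.
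\end{proof}

\subsection{The bound \eqref{eq:main}}

We may assume $\Nu\ge2$, since otherwise all the claims are trivial. Inserting
$\avg N\le(\Ra\,\Nu)^{1/2}$ and Lemma~\ref{lem:enstrophy} into
Lemma~\ref{lem:interp} gives
\[
 \Nu^8\le64\,\Ra^{5/2}
 \big(\Nu^2+3\alpha\,\Nu^{3/2}+K\alpha\Pra^{-1}\Nu^{5/2}\big).
\]
As $\Nu$ is finite, at least one of the inequalities
\begin{equation}\label{eq:three}
 \Nu^6\le192\,\Ra^{\frac52},\qquad
 \Nu^{\frac{13}2}\le576\,\alpha\,\Ra^{\frac52},\qquad
 \Nu^{\frac{11}2}\le768\sqrt{1+\Gamma}\,\frac\alpha\Pra\,\Ra^{\frac52}
\end{equation}
holds. The three numerical constants are less than $4^{11/2}=2048$, so
\eqref{eq:main} follows.

\subsection{The three cases of \eqref{eq:BN}}

By Lemma~\ref{lem:energy}, $\Nu^{1/2}\le(2\Ra)^{1/2}$. Multiplying the last
inequality in \eqref{eq:three} by this one turns it into
$\Nu^6\lesssim\alpha\Pra^{-1}\Ra^3$. Hence, for every $L_s$,
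\[
 \Nu\lesssim\Ra^{\frac5{12}}+L_s^{-\frac2{13}}\Ra^{\frac5{13}}
 +L_s^{-\frac16}\Pra^{-\frac16}\Ra^{\frac12}.
\]
If $L_s=\infty$, the last two terms vanish. If $1\le L_s<\infty$, the second term
is at most the first. If $L_s<1$, then $L_s^{-1/6}\le L_s^{-2/3}$. This proves
\eqref{eq:BN}.\qed

\section{Conclusion}\label{sec:concl}

The bounds of \cite{BN} follow from the thermal, energy and enstrophy balances,
together with the maximum principle, Hardy's inequality and the mean value
property. Dropping the uniform vorticity bound also improves the result. The term
$L_s^{-1/3}\Ra^{1/3}$ is not needed, and for $L_s\ge1$ the free-slip exponent
$5/12$ holds as soon as $L_s\Pra\ge\Ra^{5/24}$, rather than
$L_s\Pra\ge\Ra^{1/2}$. For fixed finite $L_s$, $\Pra$ and $\Gamma$, where
\eqref{eq:BN} allows growth like $\Ra^{1/2}$, the bound \eqref{eq:main} gives
$\Nu=O(\Ra^{5/11})$. We have not found this bound in the literature. Gie and
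Whitehead \cite{GW} argued against an ultimate state for Navier-slip plates by a
different route, through an analysis of the boundary layers.

We do not claim that the exponents are sharp, and for $L_s=\infty$ the bound of
\cite{DJLW} is stronger than ours. The proof is two-dimensional, because it uses
$(u\cdot\nabla u,\Delta u)=0$. Like \eqref{eq:BN}, the bound \eqref{eq:main}
degenerates as $L_s\to0$, so it gives no information about no-slip plates.

\end{document}
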